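\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hE}{\mathbb{E}}
\newcommand{\hP}{\mathbb{P}}
\newcommand{\hQ}{\mathbb{Q}}
\newcommand{\hR}{\mathbb{R}}
\newcommand{\hF}{\mathbb{F}}
\newcommand{\hC}{\mathbb{C}}
\newcommand{\hZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\Pt}{\widetilde{\mathbb{P}}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\Ph}{\widehat{\mathbb{P}}}
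\newcommand{\Xt}{\widetilde X}
\newcommand{\Lt}{\widetilde L}
\newcommand{\Wt}{\widetilde W}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf Strong Well-posedness of Conditional Mean-field SDEs\\ and Kyle-Back Closed-loop Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study signal-observation systems whose coefficients depend on the conditional law of the signal given the observation. Such conditional mean-field SDEs describe the closed loop in the Kyle-Back model of insider trading. Earlier well-posedness results concern weak solutions, with linear Gaussian or bounded coefficients. We prove strong existence and pathwise uniqueness for path-dependent coefficients of linear growth that are Lipschitz in the states and in the 1-Wasserstein distance. The initial law needs only a first moment. The noises may be correlated, provided that the correlation coefficient is bounded in the signal variable. We also prove that the innovation process generates the observation filtration. For coefficients that are only measurable in the observation, we obtain weak existence and uniqueness in law. Finally, we show that the unrestricted analogue of It\^o's theorem is false. Uniqueness in law can fail if the 1-Wasserstein distance is replaced by the $p$-Wasserstein distance, for any $p>1$, and also if the correlation coefficient is allowed to grow linearly.
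\end{abstract}

\noindent{\bf Keywords.} Conditional mean-field SDEs, Kyle-Back model, strong solutions, nonlinear filtering, innovations problem.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 60H10, 60G35; 93E11, 91G80.

\section{Introduction}

In the insider trading model of Kyle \cite{K85} and Back \cite{B92}, market makers quote the conditional expectation of the value of an asset given the order flow. The insider reacts to this quote, so the conditional expectation enters the dynamics of the process on which one conditions. Ma, Sun and Zhou \cite{MSZ} let the quote influence the value as well, and arrived at the linear {\it conditional mean-field SDE} (CMFSDE)
\begin{equation}\label{lin}
\left\{\begin{aligned}
dX_t&=\{f_tX_t+g_t\hE[X_t|\cF^Y_t]+\ell(t,Y)\}dt+dW_t,\\
dY_t&=\{H_tX_t+G_t\hE[X_t|\cF^Y_t]\}dt+dB_t.
\end{aligned}\right.
\end{equation}
For Gaussian $X_0$ and bounded $\ell$, their main theorem gives a weak solution, which is unique among solutions equivalent to a reference measure. They point out that this settles neither ordinary uniqueness in law nor strong existence.

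The general form of the equation is
\begin{equation}\label{sde}
\left\{\begin{aligned}
dX_t&=b(t,X,Y,\Pi)dt+\sigma(t,X,Y,\Pi)dW_t+\rho(t,X,Y,\Pi)dB_t, && X_0\sim\lambda,\\
dY_t&=h(t,X,Y,\Pi)dt+dB_t, && Y_0=0,\\
\Pi_t&=\hP\{X_{\cdot\wedge t}\in\cdot\,|\,\cF^Y_t\}.
\end{aligned}\right.
\end{equation}
Buckdahn, Li and Ma \cite{BLM} introduced it, with the conditional law of $X_t$ in place of $\Pi_t$. They proved weak well-posedness for bounded coefficients and $\rho=0$, under a structural condition on $h$ which they hoped could be removed. Du, Li and Ye \cite{DLY} obtained particle approximations under the reference measure for bounded Lipschitz coefficients. Feng and Ma \cite{FM} related (\ref{sde}) to a nonlinear Zakai equation by superposition principles, and they describe even weak well-posedness as unresolved in general. For nonlinear Kyle-Back models see \cite{MT}, and for filtering with unbounded coefficients and a given observation-adapted input see \cite{XXY}.

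Strong solvability is close to the {\it innovations problem}, which asks whether $Y$ and its innovation process generate the same filtration. Allinger and Mitter \cite{AM} solved that problem for signals of finite energy that are independent of the noise. Krylov \cite{Kr} and Heunis and Lucic \cite{HL} treated classes of models in which the signal depends on the observation. Germ and Gy\"ongy \cite{GG} conjecture a positive answer for jump diffusions under a Lipschitz condition.

In this paper we ask whether It\^o's theorem holds for (\ref{sde}), that is, whether Lipschitz coefficients give a unique strong solution. Our answer has two parts.

First, it does hold if the Lipschitz condition refers to the 1-Wasserstein distance and $\rho$ is bounded in $x$ (Theorem \ref{main}). We need no Gaussian structure, smoothness or ellipticity of the signal, no boundedness of $b,\sigma,h$, and no special form of $h$. The innovations problem has a positive answer under the same hypotheses. If the coefficients are only measurable in $Y$, as in \cite{MSZ,BLM,FM}, weak existence and uniqueness in law remain true. In particular both questions about (\ref{lin}) are answered for the Kyle-Back system of \cite{MSZ}.

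Second, neither proviso can be dropped (Theorem \ref{sharp}). This separates (\ref{sde}) from McKean-Vlasov equations with common noise, the case $h=0$, for which neither is needed.

The main step is a stability estimate for the filter when both the measure argument and the observation path are perturbed (Proposition \ref{stab}). As in Kurtz and Xiong \cite{KX}, we represent the filter by a weighted particle. As in \cite{BLM}, we look for a fixed point of the Kallianpur-Striebel formula by localization. The new point is how two weights are compared. We rescale them so that both are exponentials of the same Brownian motion, and estimate their Hellinger distance under the measure defined by one of them. Under this measure the particle equation is globally Lipschitz, and no moment of the weights beyond the first is needed. The use of the Yamada-Watanabe argument for innovations follows \cite{AM,HL}.

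Section 2 fixes the setting, and Section 3 states the results and applies them to the Kyle-Back model. Section 4 contains the stability estimate, and Section 5 the proof of the main theorem. The counterexamples are in Section 6.

\section{Problem Formulation}

Fix $T>0$ and let $\hC^d=C([0,T];\hR^d)$. For a path $x$ we write $x^t=x_{\cdot\wedge t}$ and $\|x\|_t=\sup_{s\le t}|x_s|$. The $p$-Wasserstein distance is denoted by $\cW_p$. Let $\sP$ be the set of probability measures $\gamma$ on $\hC^d$ with $|\gamma|:=\int\|x\|_T\,\gamma(dx)<\infty$. It is a Polish space under $\cW_1$. For $\mu,\mu'\in\sM:=C([0,T];\sP)$ put
\[
\|\mu\|_t=\sup_{s\le t}|\mu_s|,\qquad d_t(\mu,\mu')=\sup_{s\le t}\cW_1(\mu_s,\mu'_s).
\]
The initial law $\lambda$ is a probability measure on $\hR^d$ with finite first moment. Identifying points with constant paths, we regard it as an element of $\sP$.

The processes $X$ and $W$ have dimensions $d$ and $d'$, and $Y$ and $B$ have dimension $m$. Filtered probability spaces satisfy the usual hypotheses, and $\cF^Y_t$ is the completion of $\sigma(Y^t)$. We write $\cE$ for the stochastic exponential and set $\inf\emptyset=\infty$. Constants $C$ may change from line to line.

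Each coefficient $\varphi\in\{b,\sigma,\rho,h\}$ is a Borel function on $[0,T]\times\hC^d\times\hC^m\times\sM$ such that $\varphi(t,x,y,\mu)=\varphi(t,x^t,y^t,\mu^t)$. We shall use the following conditions.

\begin{assum}
There is a constant $\Lambda$ such that, for each coefficient $\varphi$ and all arguments:
\begin{itemize}
\item[\rm(A1)] $|\varphi(t,x,y,\mu)|\le\Lambda(1+\|x\|_t+\|y\|_t+\|\mu\|_t)$, and
\[
|\varphi(t,x,y,\mu)-\varphi(t,x',y,\mu')|\le\Lambda\big(\|x-x'\|_t+d_t(\mu,\mu')\big);
\]
\item[\rm(A2)] $|\rho(t,x,y,\mu)|\le\Lambda(1+\|y\|_t+\|\mu\|_t)$;
\item[\rm(A3)] $|\varphi(t,x,y,\mu)-\varphi(t,x,y',\mu)|\le\Lambda\|y-y'\|_t$.
\end{itemize}
\end{assum}

\begin{defn}\label{def}
A weak solution of (\ref{sde}) consists of a filtered probability space $(\Omega,\cF,\hF,\hP)$, an $\hF$-Brownian motion $(W,B)$, and continuous adapted processes $X,Y,\Pi$ with values in $\hR^d,\hR^m,\sP$, such that (\ref{sde}) holds almost surely for each $t$. The solution is strong if it is adapted to the completed filtration of $(X_0,W,B)$. Pathwise uniqueness holds if any two weak solutions with the same filtered space and the same $(X_0,W,B)$ are indistinguishable.
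\end{defn}

\begin{rem}\label{cont}
The definition involves no reference measure and no unconditional moments. Continuity of $\Pi$ is required so that the coefficients make sense. It is automatic if $\hE\|X\|_T<\infty$ and the drift of $Y$ is a.s.\ square integrable in time. Indeed, the law of $Y$ is then absolutely continuous with respect to Wiener measure, so all $\hF^Y$-martingales have continuous versions. Approximating $X$ in $L^1(\Omega;\hC^d)$ by simple random variables and using Doob's inequality, we get a $\cW_1$-continuous version of $\hP\{X\in\cdot\,|\cF^Y_t\}$, and hence of $\Pi$.
\end{rem}

Finally, let $\widetilde\Omega=\hR^d\times\hC^{d'}$, with coordinates $(\tilde\xi,\Wt)$, and let $\Pt$ be the product of $\lambda$ and Wiener measure. The {\it reference space} is $\Omega^0=\hC^m\times\widetilde\Omega$, and the {\it reference measure} $\hQ^0$ is the product of Wiener measure and $\Pt$.

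\section{The General Conditional Mean-field SDEs}

\subsection{The Main Results}

\begin{thm}\label{main}
Assume (A1) and (A2).

{\rm(i)} CMFSDE (\ref{sde}) has a weak solution, and the law of $(X,Y,\Pi,W,B)$ is the same for all weak solutions. The law of $(Y,X_0,W)$ is absolutely continuous with respect to $\hQ^0$. If $\lambda$ has a finite second moment, then $\hE\|X\|_T^2<\infty$.

\smallskip
\noindent If (A3) also holds, then we have the following.

{\rm(ii)} Pathwise uniqueness holds, and every weak solution is strong. Thus there is exactly one solution for any given Brownian motion $(W,B)$ and $\cF_0$-measurable $X_0\sim\lambda$.

{\rm(iii)} The innovation process
\begin{equation}\label{innov}
\nu_t=Y_t-\int_0^t\bar h_s\,ds,\qquad \bar h_s=\int h(s,x,Y,\Pi)\,\Pi_s(dx),
\end{equation}
is a Brownian motion, and $\cF^\nu_t=\cF^Y_t$ for all $t$.
\end{thm}

The next theorem shows that two hypotheses which may look technical are needed. Its coefficients are Markovian: they depend only on $t$, on $X_t$, and on the conditional law $\pi_t$ of $X_t$.

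\begin{thm}\label{sharp}
In each of the following cases there are $T$, $\lambda$ and Markovian coefficients for which (\ref{sde}) has two weak solutions with different laws of $(X,Y)$.

{\rm(i)} For any given $p\in(1,\infty)$: $b=\sigma=\rho=0$, the law $\lambda$ has finite support, and $h$ is bounded and Lipschitz in $(x,\pi)$ with respect to $\cW_p$.

{\rm(ii)} Conditions (A1) and (A3) hold, $X_0=0$, and $h$ is bounded and does not depend on $\pi$.
\end{thm}

\begin{rem}
Condition (A3) cannot be omitted from Theorem \ref{main}(ii) or (iii). If $h(t,y)$ is Tsirelson's bounded drift \cite{Ts} and $X\equiv0$, then $\nu=B$ and $Y$ is not adapted to $(W,B)$. The first moment of $\lambda$ is needed for $\Pi_0$ to belong to $\sP$.
\end{rem}

The proofs are given in Sections 4--6. We record here two lemmas that will be used repeatedly. The first is a stochastic Gronwall lemma of a known type (cf.\ \cite{Sch}).

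\begin{lem}\label{gron}
Let $U\ge0$ be continuous and adapted, with $U_0$ deterministic. Let $\vartheta\le T$ be a stopping time, and let $\alpha,c\ge0$ be constants. If
\[
\hE[U_\tau^2]\le\alpha^2+c\,\hE\int_0^\tau\|U\|_s^2\,ds
\]
for all stopping times $\tau\le\vartheta$, then $\hE\|U\|_\vartheta\le6\alpha e^{9cT}$.
\end{lem}

\begin{proof}
By stopping we may assume that $U$ is bounded. We use Lenglart's inequality \cite{Le}: if $A,A'\ge0$ are continuous and adapted with deterministic initial values, $A'$ is increasing, and $\hE A_\tau\le\hE A'_\tau$ for all stopping times $\tau\le t$, then $\hE\|A\|_t^{1/2}\le3\,\hE[(A'_t)^{1/2}]$. For $u(t)=\hE\|U\|_{t\wedge\vartheta}$ it gives
\[
u(t)\le3\alpha+3\,\hE\Big[\Big(c\,\|U\|_{t\wedge\vartheta}\int_0^{t\wedge\vartheta}\|U\|_s\,ds\Big)^{1/2}\Big]
\le3\alpha+\frac{u(t)}2+\frac{9c}2\int_0^tu(s)\,ds .
\]
Gronwall's inequality completes the proof.
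\end{proof}

The second is a form of Bene\v s' criterion \cite{Be}.

\begin{lem}\label{benes}
Let $dX_t=\alpha_tdt+\sigma_tdW_t+\rho_tdB_t$, let $g$ be progressively measurable, and let $\theta\le T$ be a stopping time. Suppose that for $t\le\theta$,
\[
|\alpha_t+\rho_tg_t|+|\sigma_t|+|\rho_t|\le c(1+\|X\|_t),\qquad\int_0^t|g_s|^2ds\le c(1+\|X\|_t)^2 .
\]
Then $K=\cE(\int_0^{\cdot\wedge\theta}g\cdot dB)$ is a martingale. Under $\Ph=K_T\hP$ we have $\Eh[(1+\|X\|_\theta)^2|\cF_0]\le C(1+|X_0|)^2$, where $C$ depends only on $c$, $T$ and the dimensions.
\end{lem}

\begin{proof}
Let $S_j=\theta\wedge\inf\{t:\int_0^t|g|^2ds\ge j\}$. The probability measure $\Ph_j=K_{S_j}\hP$ agrees with $\hP$ on $\cF_0$, and under it $X$ has drift $\alpha+\rho g$ up to $S_j$. The usual moment estimate gives the asserted bound under $\Ph_j$, with $S_j$ in place of $\theta$, uniformly in $j$. Hence
\[
\Ph_j\{S_j<\theta\}\le\hE[1\wedge C(1+|X_0|)^2/j]\to0 .
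\]
So $\hE K_T\ge\Ph_j\{S_j=\theta\}\to1$, and $K$ is a martingale. The bound under $\Ph$ follows by monotone convergence.
\end{proof}

\subsection{The Linear and Kyle-Back Cases}

The mean of a measure is $1$-Lipschitz for $\cW_1$. So Theorem \ref{main} applies to equations that involve $\hE[X_t|\cF^Y_t]=\int x_t\,\Pi_t(dx)$, and it gives the following at once.

\begin{cor}
Let $f,g,H,G$ be bounded Borel functions, let $\ell$ be Borel and non-anticipative with $|\ell(t,y)|\le\Lambda(1+\|y\|_t)$, and let $X_0$ be integrable. Then (\ref{lin}) has a weak solution, which is unique in law. If $\ell$ satisfies (A3), for instance if it is deterministic, the solution is strong and pathwise unique.
\end{cor}

In view of Remark \ref{cont}, under the hypotheses of \cite{MSZ} every weak solution in the sense of Definition \ref{def} has the law of the solution constructed there.

Next consider a Kyle-Back market with value $V$, total order flow $Y$ and price $P$:
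\begin{equation}\label{KB}
\left\{\begin{aligned}
dV_t&=F(t,V_t,P_t)dt+\sigma^v(t,V_t,P_t)dB^v_t,\qquad P_t=\hE[V_t|\cF^Y_t],\\
dY_t&=\alpha(t,V_t,P_t,Y_t)dt+\sigma^z_tdB^z_t,\qquad Y_0=0 .
\end{aligned}\right.
\end{equation}

\begin{cor}
Let $V_0$ be integrable, and let $\sigma^z>0$ be continuous and deterministic. Suppose that $F,\sigma^v,\alpha$ are Borel, and are Lipschitz and of linear growth in the space variables, uniformly for $t$ in compact subsets of $[0,T)$. Then (\ref{KB}) has a unique strong solution on $[0,T)$. If $\alpha=\beta_t(V_t-P_t)$ with $\beta$ deterministic, then $\int_0^\cdot dY_t/\sigma^z_t$ is an $\hF^Y$-Brownian motion.
\end{cor}

\begin{proof}
Take $(V,Y)$ as the signal and $\int_0^\cdot dY_t/\sigma^z_t$, which generates $\hF^Y$, as the observation. Then $\rho=(0,\sigma^z_t)$, and (A1)--(A3) hold on $[0,T']$ for each $T'<T$. The solutions on these intervals are consistent by uniqueness. In the last case $\bar h=0$, so the observation is its own innovation.
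\end{proof}

This covers every admissible trading intensity in \cite{MSZ}, including those that blow up at $T$. The closed loop can therefore be built from the given noises $B^v,B^z$, without a change of measure. We do not study the insider's optimization problem here.

\section{Stability of the Bayes Map}

In this section and the next, (A1) and (A2) are in force.

\subsection{Construction}

Let $(\Omega,\cF,\hF,\hP)$ carry an $m$-dimensional Brownian motion $B$. An {\it input} is a pair $(Y,\mu)$ such that
\[
Y_t=\int_0^ta_s\,ds+B_t,\qquad\int_0^T|a_s|^2ds<\infty\ \text{ a.s.},
\]
where $a$ is progressively measurable, and $\mu$ is a continuous adapted $\sP$-valued process with $\mu_0=\lambda$. We do not require $\mu$ to be $\hF^Y$-adapted.

We work on $(\Omega\times\widetilde\Omega,\hP\otimes\Pt)$ with the augmented product filtration, and write $\Et$ for integration over $\widetilde\Omega$ alone. With $\tilde\varphi_t=\varphi(t,\Xt,Y,\mu)$, consider
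\begin{equation}\label{part}
\left\{\begin{aligned}
d\Xt_t&=(\tilde b_t-\tilde\rho_t\tilde h_t)dt+\tilde\sigma_td\Wt_t+\tilde\rho_tdY_t,\qquad\Xt_0=\tilde\xi,\\
\Lt_t&=\exp\Big\{\int_0^t\tilde h_s\cdot dY_s-\frac12\int_0^t|\tilde h_s|^2ds\Big\}.
\end{aligned}\right.
\end{equation}
The coefficients are locally Lipschitz in $x$ and, by (A2), of linear growth, with constants controlled by $\|Y\|_t+\|\mu\|_t$. So (\ref{part}) has a unique solution. We also introduce the rescaled weight
\begin{equation}\label{K}
K_t=\cE\Big(\int_0^\cdot(\tilde h-a)\cdot dB\Big)_t=\Lt_t\exp\Big\{-\int_0^ta_s\cdot dB_s-\frac12\int_0^t|a_s|^2ds\Big\},
\end{equation}
and the quantities
\[
w=1+|\tilde\xi|,\quad V_t=1+\|\Xt\|_t,\quad p_t=\Et[K_t\delta_{\Xt^t}],\quad D_t=\Et[K_t],\quad Z_t=\Et[K_tV_t^2/w].
\]
Note that $1\le w\le V_t\le V_t^2/w$. The division by $w$ is what allows us to work with a first moment of $\lambda$. The last factor in (\ref{K}) is constant on $\widetilde\Omega$, so the {\it Bayes map} has two expressions:
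\[
\Gamma_t(Y,\mu):=\frac{p_t}{D_t}=\frac{\Et[\Lt_t\delta_{\Xt^t}]}{\Et[\Lt_t]}.
\]

For a signed measure $p$ on $\hC^d$, let $\|p\|_*$ be the supremum of $|p(f)|$ over all $1$-Lipschitz $f$ with $|f(0)|\le1$. If $p=D\gamma$ and $p'=D'\gamma'$, with $\gamma,\gamma'\in\sP$ and $D,D'>0$, then $D(\gamma-\gamma')=(p-p')+(D'-D)\gamma'$. By Kantorovich duality,
\begin{equation}\label{norm}
\cW_1(\gamma,\gamma')\le D^{-1}(1+|\gamma'|)\,\|p-p'\|_* .
\end{equation}
For a continuous adapted process $A\ge0$ on the product space we also have
\begin{equation}\label{max}
\hP\Big\{\sup_{t\le T}\Et[A_t]>c\Big\}\le c^{-1}\sup_\tau\hE\Et[A_\tau],
\end{equation}
where $\tau$ runs over the $\hF$-stopping times bounded by $T$. To see this, stop the continuous process $\Et[A_t\wedge j]$ when it reaches $c$, and let $j\to\infty$.

\begin{lem}\label{reg}
The processes $D$, $Z$ and $\Et[wK]$ are finite, positive and continuous, and $\Gamma(Y,\mu)$ is a continuous adapted $\sP$-valued process.
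\end{lem}

\begin{proof}
For $R>|\lambda|$ let
\[
\theta=\theta_R=T\wedge\inf\Big\{t:\|Y\|_t+\|\mu\|_t+\int_0^t|a_s|^2ds\ge R\Big\}.
\]
Lemma \ref{benes} applies to $\Xt$ with $g=\tilde h-a$, because then $\alpha+\rho g=\tilde b$. So $K^\theta$ is a martingale, and $\hE\Et[K_\theta V_\theta^2/w]\le C_R\Et[w]<\infty$.

Since $V$ is increasing, $A=K^\theta(V^\theta)^2/w$ is a submartingale, and so is $(A-j)^+$. By (\ref{max}) and monotonicity in $j$, we have $\sup_t\Et[(A_t-j)^+]\to0$ a.s. Moreover $\theta_R=T$ for large $R$, a.s. Hence, for almost every $\omega$, the family $\{K_tV_t^2/w:t\le T\}$ is uniformly integrable under $\Pt$.

For $s\le t$ we have $\|p_t-p_s\|_*\le\Et[\,|K_t-K_s|V_s+K_t\|\Xt^t-\Xt^s\|_T]$. All the assertions now follow from Vitali's theorem and (\ref{norm}).
\end{proof}

Since (\ref{part}) involves neither $a$ nor $B$, standard properties of SDEs give the following two facts, which we use freely.
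\begin{itemize}
\item {\it Invariance.} An equivalent change of measure does not change $\Gamma(Y,\mu)$. The law of $(Y,\mu,\Gamma(Y,\mu))$ depends only on the law of $(Y,\mu)$.
\item {\it Locality.} Suppose that two inputs agree up to a stopping time, and that two sets of coefficients agree along them up to that time, for every $x$. Then the two Bayes maps agree up to that time.
\end{itemize}

\subsection{The Main Estimate}

For an input $(Y,\mu)$ and $R>2+2|\lambda|$, put
\[
\tau_R=T\wedge\inf\Big\{t:\|Y\|_t+\|\mu\|_t+\int_0^t|a_s|^2ds+Z_t+\frac1{D_t}\ge R\Big\}\le\theta_R .
\]
By Lemma \ref{reg}, almost surely $\tau_R=T$ for all large $R$. Primes will mark the objects attached to a second input.

\begin{prop}\label{stab}
Let $(Y,\mu)$ and $(Y',\mu')$ be inputs on the same filtered space, with the same $B$. Assume that $Y=Y'$ or that (A3) holds. Put
\[
\e_s=|a_s-a'_s|+\|Y-Y'\|_s+d_s(\mu,\mu').
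\]
Then for every stopping time $\tau\le\tau_R\wedge\tau'_R$,
\begin{equation}\label{est}
\hE\big[\cW_1(\Gamma_\tau(Y,\mu),\Gamma_\tau(Y',\mu'))^2\big]\le C_R\,\hE\int_0^\tau\e_s^2\,ds,
\end{equation}
where $C_R$ depends only on $R,\Lambda,T$ and the dimensions.
\end{prop}

\begin{proof}
We may assume that $I:=\hE\int_0^\tau\e_s^2ds<\infty$. Let $\Ph=K_{\theta_R}(\hP\otimes\Pt)$ and $\widehat B=B-\int_0^{\cdot\wedge\theta_R}(\tilde h-a)ds$. Under $\Ph$, the pair $(\Wt,\widehat B)$ is a Brownian motion and $\tilde\xi\sim\lambda$. Define
\[
\Delta_t=(\tilde h'_t-a'_t)-(\tilde h_t-a_t),\qquad\text{so that}\qquad|\Delta_t|\le C(\|\Xt'-\Xt\|_t+\e_t).
\]

{\it Step 1: the particles.} On $[0,\tau]$ we have $dY-\tilde h\,dt=d\widehat B$ and $dY'-\tilde h'dt=d\widehat B-\Delta\,dt$. Therefore
\[
d(\Xt'-\Xt)=(\tilde b'-\tilde b-\tilde\rho'\Delta)dt+(\tilde\sigma'-\tilde\sigma)d\Wt+(\tilde\rho'-\tilde\rho)d\widehat B .
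\]
By (A2), $|\tilde\rho'|\le\Lambda(1+R)$ on $[0,\tau]$. So all three coefficients are bounded by $C_R(\|\Xt'-\Xt\|_t+\e_t)$. The weight $w$ is integrable and known at time $0$. Hence Doob's and Gronwall's inequalities, applied after localization under the finite measure $w\Ph$, give
\begin{equation}\label{s1}
\begin{aligned}
\Eh\big[w\|\Xt'-\Xt\|_\tau^2\big]+\Eh\Big[w\int_0^\tau|\Delta_s|^2ds\Big]
&\le C_R\,\Eh\Big[w\int_0^\tau\e_s^2ds\Big]\\
&=C_R\,\hE\int_0^\tau\Et[wK_s]\,\e_s^2\,ds\le C_RI .
\end{aligned}
\end{equation}
Here we used that $\e$ and $\tau$ are constant on $\widetilde\Omega$, and that $\Et[wK_s]\le Z_s\le R$ for $s\le\tau$.

{\it Step 2: the weights.} By (\ref{K}), $K'/K=\cE(\int_0^\cdot\Delta\cdot d\widehat B)$ on $[0,\tau]$. Put $r=K'_\tau/K_\tau$. The supermartingale property gives $\Eh[wr]\le\Eh[w]$. By (\ref{s1}), the integral $\int_0^\tau\Delta\cdot d\widehat B$ has mean zero under $w\Ph$. Since $(1-\sqrt r)^2\le r-1-\log r$ for all $r>0$, we get
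\begin{equation}\label{s2}
\hE\Et\Big[w\big(\sqrt{K_\tau}-\sqrt{K'_\tau}\,\big)^2\Big]=\Eh[w(1-\sqrt r)^2]\le\frac12\Eh\Big[w\int_0^\tau|\Delta_s|^2ds\Big]\le C_RI .
\end{equation}

{\it Step 3: the measures.} All processes are now evaluated or stopped at $\tau$. Let $f$ be $1$-Lipschitz with $|f(0)|\le1$. Considering the cases $K\ge K'$ and $K<K'$ separately, we find
\begin{align*}
|Kf(\Xt)-K'f(\Xt')|&\le K\|\Xt-\Xt'\|+(K-K')^+V+(K'-K)^+V'\\
&\le K\|\Xt-\Xt'\|+2\,|\sqrt K-\sqrt{K'}|\,(\sqrt K\,V+\sqrt{K'}\,V').
\end{align*}
Apply $\Et$ and the Cauchy-Schwarz inequality. Since $D,Z,Z'\le R$ at time $\tau$,
\[
\|p_\tau-p'_\tau\|_*\le\sqrt R\,\big(\Et[wK\|\Xt-\Xt'\|^2]\big)^{1/2}+4\sqrt R\,\big(\Et[w(\sqrt K-\sqrt{K'})^2]\big)^{1/2}.
\]
By (\ref{s1}) and (\ref{s2}), $\hE\|p_\tau-p'_\tau\|_*^2\le C_RI$. Finally $1/D_\tau\le R$ and $|\Gamma'_\tau|\le Z'_\tau/D'_\tau\le R^2$, so (\ref{est}) follows from (\ref{norm}).
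\end{proof}

\begin{cor}\label{locuniq}
Let $(Y,\mu)$ and $(Y,\mu')$ be inputs, and let $\vartheta\le T$ be a stopping time. If $\mu=\Gamma(Y,\mu)$ and $\mu'=\Gamma(Y,\mu')$ on $[0,\vartheta]$, then $\mu=\mu'$ on $[0,\vartheta]$.
\end{cor}

\begin{proof}
Apply (\ref{est}) and Lemma \ref{gron}, with $\alpha=0$, to $U_t=\cW_1(\mu_t,\mu'_t)$ up to $\vartheta\wedge\tau_R\wedge\tau'_R$. Then let $R\to\infty$.
\end{proof}

\subsection{Identification with the Conditional Law}

We need the Kallianpur-Striebel formula for a solution that is not known to admit a reference measure. We obtain it by a stopped change of measure, a device also used in \cite{XXY}.

\begin{lem}\label{bayes}
Let $(X,Y)$ satisfy the first two equations of (\ref{sde}), with $\Pi$ replaced by a continuous $\hF^Y$-adapted process $\mu$ such that $\mu_0=\lambda$. Then $(Y,\mu)$ is an input, and $\Gamma_t(Y,\mu)$ is the conditional law of $X^t$ given $\cF^Y_t$.
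\end{lem}

\begin{proof}
The drift $a_t=h(t,X,Y,\mu)$ has bounded paths, so $(Y,\mu)$ is an input. For $N>|\lambda|$ put
\begin{equation}\label{stop}
\begin{gathered}
\vartheta=\vartheta_N=\inf\{t:\|Y\|_t+\|\mu\|_t\ge N\}>0,\\
\bar Y=B+\int_0^{\cdot\wedge\vartheta}a_s\,ds,\qquad\hQ=\cE\Big(-\int_0^{\cdot\wedge\vartheta}a\cdot dB\Big)_T\,\hP .
\end{gathered}
\end{equation}
By Lemma \ref{benes} and (A2), $\hQ$ is a probability measure equivalent to $\hP$. Under $\hQ$, the pair $(W,\bar Y)$ is an $\hF$-Brownian motion, so $(\bar Y,X_0,W)$ has law $\hQ^0$. Also $\bar Y=Y$ up to $\vartheta$.

Choose Borel maps $m_s$ with $\mu_s=m_s(Y^s)$ a.s. For fixed $t$, let $E_t$ be the set of paths $y$ such that $\|y\|_t+\sup_s|m_s(y^s)|<N$, where $s$ runs over $t$ and the rationals in $[0,t]$. If $t<\vartheta$, then $\bar Y\in E_t$. If $t\ge\vartheta$, then by continuity the times $s\le\vartheta$ already show that $\bar Y\notin E_t$. So $\{t<\vartheta\}\in\cF^{\bar Y}_t$, and $\cF^Y_t$ and $\cF^{\bar Y}_t$ have the same trace on this event. By continuity, $\mu^\vartheta$ is $\hF^{\bar Y}$-adapted.

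Consequently, the solution of (\ref{part}) with input $(\bar Y,\mu^\vartheta)$ is a non-anticipative function $\Psi(\bar Y,\tilde\xi,\Wt)$. It agrees with $(\Xt,\Lt)$ up to $\vartheta$. Put $L_t=\exp\{\int_0^ta\cdot dY-\frac12\int_0^t|a|^2ds\}$. By pathwise uniqueness for (\ref{part}), $\Psi(\bar Y,X_0,W)$ agrees with $(X,L)$ up to $\vartheta$.

On $\cF_t$ we have $d\hP/d\hQ=L_{t\wedge\vartheta}$. Let $f$ be bounded and Borel, and let $\eta$ be bounded, $\cF^Y_t$-measurable, and zero outside $\{t<\vartheta\}$. Since $\bar Y$ is independent of $(X_0,W)$ under $\hQ$,
\[
\hE[\eta f(X^t)]=\hE^\hQ[\eta L_tf(X^t)]=\hE^\hQ\big[\eta\,\Et[\Lt_tf(\Xt^t)]\big]=\hE^\hQ\big[\eta\,\Gamma_t(f)\,\Et[\Lt_t]\big].
\]
On $\{t<\vartheta\}$ the measure $\Gamma_t$ is a function of $Y^t$. So the same identity, with $(1,\eta\Gamma_t(f))$ in place of $(f,\eta)$, shows that the last term equals $\hE[\eta\Gamma_t(f)]$. Now let $N\to\infty$.
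\end{proof}

\section{Proof of Theorem \ref{main}}

For $N>|\lambda|$, let $r_N$ be the radial retraction of $\hR^m$ onto the ball of radius $N$. For $\gamma\in\sP$, let $r_N\gamma$ be the image of $\gamma$ under $x\mapsto(1\wedge N/|\gamma|)x$. This map is $2$-Lipschitz on $\sP$, as one sees by applying the radial retraction of $L^1$ to an optimal coupling. Apply $r_N$ at each time, and put
\[
\varphi^N(t,x,y,\mu)=\varphi(t,x,r_Ny,r_N\mu).
\]
These coefficients satisfy (A1) and (A2) with the constant $2\Lambda$. They agree with the original ones when $\|y\|_t+\|\mu\|_t\le N$, and
\begin{equation}\label{tame}
|\varphi^N(t,x,y,\mu)|\le C_N(1+\|x\|_t),\qquad|\rho^N|\le C_N .
\end{equation}
We denote their Bayes map by $\Gamma^N$.

\subsection{Existence}

In this subsection $\Omega=\hC^m$ carries Wiener measure and $Y=B$ is the coordinate process. Thus $a=0$ and $K=\Lt$, and the product space is $(\Omega^0,\hQ^0)$.

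\begin{lem}\label{fix}
For each $N$ there is an input $(Y,\Phi^N)$ such that $\Phi^N=\Gamma^N(Y,\Phi^N)$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $N$. By locality, the relations
\[
\mu^n_t=\Pi^n_{(t-1/n)^+},\qquad\Pi^n=\Gamma^N(Y,\mu^n),
\]
define an input $(Y,\mu^n)$, recursively on intervals of length $1/n$. We omit the index $n$ from $\Xt,\Lt,V,p,D,Z$. By (\ref{tame}), Lemma \ref{benes} applies with $\theta=T$. Under $\Ph=\Lt_T\hQ^0$ we have $\log\Lt=\int\tilde h\cdot d\widehat B+\frac12\int|\tilde h|^2ds$ with $\widehat B$ a Brownian motion. Hence, uniformly in $n$,
\begin{equation}\label{mom}
\Eh[V_T^2+\|\log\Lt\|_T\,|\,\tilde\xi]\le Cw^2 .
\end{equation}
Under $\hQ^0$, given $\tilde\xi$, all moments of $\|\Xt\|_T$ and $\|\log\Lt\|_T$ are bounded, uniformly in $n$ and locally uniformly in $\tilde\xi$. By Kolmogorov's criterion, the $\hQ^0$-laws of $(\Lt,\Xt)$ are tight in $\hC^{1+d}$.

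{\it Step 1: localization.} We claim that
\begin{equation}\label{tight}
\lim_{R\to\infty}\sup_n\hQ^0\{\tau^n_R<T\}=0 .
\end{equation}
By (\ref{max}) and (\ref{mom}), $\hQ^0\{\|Z\|_T>c\}\le C/c$. Choose an event $A=\{|\tilde\xi|\le r\}$ with $\Pt(A)>0$. Jensen's inequality gives
\[
\inf_tD_t\ge\Pt(A)\exp\big\{-\Et[\,\|\log\Lt\|_T\,|\,A]\big\},
\]
and the exponent is bounded in $L^1(\hQ^0)$. So $\|Z\|_T$ and $\|1/D\|_T$ are bounded in probability, uniformly in $n$. Their product dominates $\|\mu^n\|_T$ and $\|\Pi^n\|_T$, and (\ref{tight}) follows.

{\it Step 2: the delay is negligible.} We claim that $d_T(\mu^n,\Pi^n)\to0$ in probability. Let $\chi_j:[0,\infty)\times\hC^d\to[0,1]$ be Lipschitz, with $\chi_j(l,x)=1$ if $l+\|x\|_T\le j$ and $\chi_j(l,x)=0$ if $l+\|x\|_T\ge2j$. The functions $lf(x)\chi_j(l,x)$ are bounded and Lipschitz, uniformly over the test functions $f$ in the definition of $\|\cdot\|_*$. Hence
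\[
\sup_{|t-s|\le1/n}\|p_t-p_s\|_*\le C_j\,\Et[1\wedge\omega_n]+2\sup_t\Et\big[\Lt_tV_t(1-\chi_j(\Lt_t,\Xt^t))\big],
\]
where $\omega_n$ is the modulus of continuity of $(\Lt,\Xt)$ at scale $1/n$.

For fixed $j$, the first term tends to zero in mean, by tightness. By (\ref{max}), (\ref{mom}) and the conditional Cauchy-Schwarz inequality, the probability that the second term exceeds $2c$ is at most
\[
c^{-1}\,\Eh\big[V_T;\ \|\Lt\|_T+\|\Xt\|_T>j\big]\le Cc^{-1}\,\Et\big[w\,(1\wedge w^2/\log j)^{1/2}\big],\qquad j\ge4 .
\]
This tends to zero as $j\to\infty$, uniformly in $n$. The claim follows from (\ref{norm}) and the bounds in Step 1.

{\it Step 3: convergence.} Fix $\eta>0$ and $R$. Put $U_t=\cW_1(\Pi^n_t,\Pi^k_t)$ and
\[
\vartheta=\tau^n_R\wedge\tau^k_R\wedge\inf\{t:d_t(\mu^n,\Pi^n)+d_t(\mu^k,\Pi^k)\ge\eta\}.
\]
For $s\le\vartheta$ we have $d_s(\mu^n,\mu^k)\le\|U\|_s+\eta$. Proposition \ref{stab} and Lemma \ref{gron} give $\hE^{\hQ^0}\|U\|_\vartheta\le C_R\eta$. By Step 2, for each $c>0$,
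\[
\limsup_{n,k\to\infty}\hQ^0\{d_T(\Pi^n,\Pi^k)>c\}\le C_R\eta/c+2\sup_n\hQ^0\{\tau^n_R<T\}.
\]
Let $\eta\to0$ and then $R\to\infty$. It follows that $\Pi^n$, and with it $\mu^n$, converges in probability in $\sM$ to a continuous adapted process $\Phi^N$.

Apply the same two results to the inputs $(Y,\mu^n)$ and $(Y,\Phi^N)$, now stopping when $d_t(\mu^n,\Phi^N)$ reaches $\eta$. This gives $\Pi^n\to\Gamma^N(Y,\Phi^N)$ in probability, which proves the lemma.
\end{proof}

Let $(X^N,L^N)$ solve (\ref{part}) with the truncated coefficients and the input $(Y,\Phi^N)$. Put
\begin{gather*}
\hP^N=L^N_T\hQ^0,\qquad B^N=Y-\int_0^\cdot h^N(s,X^N,Y,\Phi^N)ds,\\
\zeta_N=\inf\{t:\|Y\|_t+\|\Phi^N\|_t\ge N\}.
\end{gather*}
By Girsanov's theorem and Lemma \ref{bayes}, under $\hP^N$ the process $(X^N,Y,\Phi^N)$ is a weak solution of the truncated equation, driven by $(\Wt,B^N)$. We write $\hE^N$ for expectation under $\hP^N$.

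\begin{lem}\label{nonexp}
$\lim_{N\to\infty}\hP^N\{\zeta_N\le T\}=0$.
\end{lem}

\begin{proof}
Constants in this proof do not depend on $N$. For any stopping time $\tau\le T$, the usual moment estimate with the weight $1/w\le1$ gives
\begin{equation}\label{apri}
\hE^N\big[(V_\tau^2+\|Y\|_\tau^2)/w\big]\le C\Big(1+\hE^N\int_0^\tau\|\Phi^N\|_s^2\,ds\Big).
\end{equation}
The process $M_t=\Et[wL^N_t]/D_t=\hE^N[w|\cF^Y_t]$ is a continuous $(\hF^Y,\hP^N)$-martingale. Let $S_R=T\wedge\inf\{t:M_t\ge R\}$, for $R>M_0$. The Cauchy-Schwarz inequality gives $|\Phi^N_t|^2\le M_tZ_t/D_t$. So for $\hF^Y$-stopping times $\tau\le S_R$,
\[
\hE^N|\Phi^N_\tau|^2\le R\,\hE^N[Z_\tau/D_\tau]=R\,\hE^{\hQ^0}[Z_\tau]=R\,\hE^N[V_\tau^2/w].
\]
By (\ref{apri}) and Lemma \ref{gron}, applied in the filtration $\hF^Y$, we get $\hE^N\|\Phi^N\|_{S_R}\le C_R$.

Now let $|\lambda|<A<N$ and $\tau=S_R\wedge\inf\{t:|\Phi^N_t|\ge A\}$. By (\ref{apri}) and the Cauchy-Schwarz inequality, $\hE^N\|Y\|_\tau\le C(1+A)$. Therefore
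\[
\hP^N\{\zeta_N\le T\}\le\frac{M_0}R+\frac{C_R}A+\frac{C(1+A)}{N-A}.
\]
Let $N$, $A$ and $R$ tend to infinity, in this order.
\end{proof}

We can now remove the truncation. Let $N'>N$. By locality, $\Phi^N=\Gamma^{N'}(Y,\Phi^N)$ up to $\zeta_N\wedge T$. By Corollary \ref{locuniq}, the processes $(\Phi^N,X^N,L^N,B^N)$ and $(\Phi^{N'},X^{N'},L^{N'},B^{N'})$ agree up to that time. In particular, the events $\{\zeta_N>T\}$ increase with $N$. By Lemma \ref{nonexp},
\[
\hP^\infty(A)=\lim_{N\to\infty}\hP^N(A\cap\{\zeta_N>T\})
\]
defines a probability measure $\hP^\infty\ll\hQ^0$. It agrees with $\hP^N$ on $\{\zeta_N>T\}$, and $\hP^N\to\hP^\infty$ in total variation.

Under $\hP^\infty$, the sequence $(X^N,\Phi^N,B^N)$ is a.s.\ eventually constant. Denote its limit by $(X,\Pi,B)$. The limit is adapted, and $\Pi$ is $\hF^Y$-adapted, for the filtrations completed under $\hP^\infty$. The Brownian property of $(\Wt,B^N)$ passes to the limit in total variation. So do the identities
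\[
\hE^N\big[f((X^N)^t)\,g(Y^t)\big]=\hE^N\big[\Phi^N_t(f)\,g(Y^t)\big]
\]
for bounded Borel $f,g$. The two SDEs hold on each event $\{\zeta_N>T\}$. Thus $(X,Y,\Pi)$ is a weak solution of (\ref{sde}) under $\hP^\infty$.

\subsection{Uniqueness in Law}

Let $(X,Y,\Pi,W,B)$ be any weak solution. By Lemma \ref{bayes},
\begin{equation}\label{fp}
\Pi=\Gamma(Y,\Pi).
\end{equation}
Define $\vartheta_N,\bar Y,\hQ$ by (\ref{stop}), with $\mu=\Pi$. Under $\hQ$, both $(\bar Y,\Pi^{\vartheta_N})$ and $(\bar Y,\Phi^N(\bar Y))$ are inputs. By invariance and locality, both are fixed points of $\Gamma^N$ up to $\vartheta_N\wedge T$. By Corollary \ref{locuniq} they agree up to that time, and hence $\vartheta_N=\zeta_N(\bar Y)$.

By pathwise uniqueness for (\ref{part}), on $\{\vartheta_N>T\}$ the quadruple $(X,\Pi,B,d\hP/d\hQ)$ equals $(X^N,\Phi^N,B^N,L^N_T)$ evaluated at $(\bar Y,X_0,W)$. The latter triple has law $\hQ^0$ under $\hQ$. So for every Borel set $A$,
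\[
\hP\{(X,Y,\Pi,W,B)\in A,\ \vartheta_N>T\}=\hP^N\{(X^N,Y,\Phi^N,\Wt,B^N)\in A,\ \zeta_N>T\}.
\]
Letting $N\to\infty$, we see that the solution has the law constructed above. In particular, $(Y,X_0,W)$ has law $\hP^\infty\ll\hQ^0$.

Suppose now that $\lambda$ has a second moment. For $s\le t$, on $\{s<\vartheta_N\}$ we have $|\Pi_s|\le\hE[\|X\|_{t\wedge\vartheta_N}|\cF^Y_s]$. Doob's inequality gives $\hE\|\Pi\|^2_{t\wedge\vartheta_N}\le4\hE\|X\|^2_{t\wedge\vartheta_N}$. The usual Gronwall argument then bounds $\hE\|(X,Y)\|^2_{T\wedge\vartheta_N}$ uniformly in $N$. This completes the proof of (i).

\subsection{Strong Solutions and Innovations}

From now on (A3) also holds. Let $(X,Y,\Pi)$ and $(X',Y',\Pi')$ be solutions on the same filtered space, with the same $(X_0,W,B)$. Then $(Y,\Pi)$ and $(Y',\Pi')$ are inputs, with $a_t=h(t,X,Y,\Pi)$ and $a'_t=h(t,X',Y',\Pi')$. Both satisfy (\ref{fp}). Put
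\[
U_t=|X_t-X'_t|+|Y_t-Y'_t|+\cW_1(\Pi_t,\Pi'_t).
\]
Then $\e_s\le C\|U\|_s$. We estimate the first two terms of $U$ by the It\^o isometry, and the third by Proposition \ref{stab}. This gives
\begin{equation}\label{close}
\hE[U_\tau^2]\le C_R\,\hE\int_0^\tau\|U\|_s^2\,ds,\qquad\tau\le\tau_R\wedge\tau'_R .
\end{equation}
By Lemma \ref{gron}, $U\equiv0$. So pathwise uniqueness holds.

We use the Yamada-Watanabe construction in the following form (see \cite{YW,Ku}). Let $S$ be a continuous adapted process with values in a Polish space, let $\beta$ be a Brownian motion for the same filtration, and let $\xi$ be an $\cF_0$-measurable random vector. On a new space take $S,S'$ conditionally independent given $(\xi,\beta)$, each having the original joint law with $(\xi,\beta)$. Then $\beta$ is a Brownian motion for the filtration generated by $(S,S',\xi,\beta)$. If $S=S'$ a.s., then $S$ is a.s.\ a Borel function of $(\xi,\beta)$, adapted to their completed filtration.

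Apply this to $S=(X,Y,\Pi)$, $\xi=X_0$ and $\beta=(W,B)$. The last line of (\ref{sde}) is a property of the law of $S$, so both copies are solutions. They coincide by pathwise uniqueness, and (ii) follows.

For (iii), note that $\hE\int_0^{T\wedge\vartheta_N}|a_s|ds<\infty$, and that $\hE[a_s{\bf 1}_{\{s<\vartheta_N\}}|\cF^Y_s]=\bar h_s{\bf 1}_{\{s<\vartheta_N\}}$. So $\nu$ is a continuous $\hF^Y$-local martingale, and it is a Brownian motion by L\'evy's theorem.

Apply the construction again, to $S=(Y,\Pi)$ and $\beta=\nu$, with $\xi$ constant. The two copies are inputs with the same Brownian motion $\nu$, and with drifts $\bar h$ and $\bar h'$ given by (\ref{innov}). By invariance, both satisfy (\ref{fp}). Kantorovich duality, (A1) and (A3) give
\[
|\bar h_s-\bar h'_s|\le C\big(\|Y-Y'\|_s+d_s(\Pi,\Pi')\big).
\]
Hence (\ref{close}) holds for $U_t=|Y_t-Y'_t|+\cW_1(\Pi_t,\Pi'_t)$, and the two copies coincide. Thus $\cF^Y_t\subseteq\cF^\nu_t$. The reverse inclusion is clear from (\ref{innov}). \qed

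\section{Counterexamples}

We now prove Theorem \ref{sharp}. In both examples we work on the reference space, and $h$ is bounded, so $\Lt$ is a $\hQ^0$-martingale. By Girsanov's theorem and Bayes' formula, any $\hF^Y$-adapted fixed point of the Bayes map gives a weak solution under $\Lt_T\hQ^0$. In both examples $\|\Xt\|_T$ and $\|\Lt\|_T$ are square integrable under $\hQ^0$, so $\Pi$ is continuous by dominated convergence. The law of $(X,Y)$ determines that of $\pi$. It therefore suffices to find two fixed points whose filters have different laws.

\subsection{Higher Wasserstein Distances}

The first example turns the filter equation into a variant of Girsanov's equation with a H\"older diffusion coefficient \cite{Gi}. Let $T=1$, $d=m=3$, and let $\lambda$ be uniform on $\{-1,1\}^3$. Choose $k\ge1$ and $\gamma>1/2$ with $(2k+1)\gamma<kp$, which is possible because $p>1$. Let $\hat x$ be the projection of $x$ onto $[-1,1]^3$, and put
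\[
b=\sigma=\rho=0,\qquad h(t,x,\pi)=\big(t^k\wedge\cW_p(\pi,\lambda)\big)\,\hat x .
\]
For $u\in\hR^3$, let $\pi^u$ be the probability measure proportional to $e^{u\cdot x}\lambda(dx)$, and let $G(u)=\cW_p(\pi^u,\lambda)$.

On a finite set, the optimal transport cost is Lipschitz in the weights. So $G^p$ is Lipschitz, and $G$ is locally Lipschitz away from $0$. Distinct points of $\{-1,1\}^3$ are at distance at least $1$, and the mean of $\pi^u$ is $(\tanh u_i)_{i\le3}$. Hence
\[
G(u)^p\ge\cW_1(\pi^u,\lambda)\ge c\,(|u|\wedge1).
\]

Suppose that $U$ is an $\hF^Y$-adapted solution of
\begin{equation}\label{gir}
dU_t=g_t\,dY_t,\qquad g_t=t^k\wedge G(U_t),\qquad U_0=0 .
\end{equation}
For the input $\pi^{U_t}$, the weight is $\Lt_t=\exp\{\tilde\xi\cdot U_t-\frac32\int_0^tg_s^2ds\}$. So $\pi^{U_t}$ is a fixed point of the Bayes map. One solution of (\ref{gir}) is $U\equiv0$, which gives $\pi_t\equiv\lambda$.

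To find another, let $U^*_t=\int_0^ts^kdY_s$. This is a three-dimensional Brownian motion at time $t^{2k+1}/(2k+1)$. By the Dvoretzky-Erd\H os test \cite{DE}, a three-dimensional Brownian motion $\beta$ a.s.\ satisfies $|\beta_s|\ge s^\gamma$ for all small $s$. Thus $G(U^*_t)\ge c\,t^{(2k+1)\gamma/p}>t^k$ for all small $t>0$, and the stopping time
\[
\tau=1\wedge\inf\{t>0:G(U^*_t)<t^k\}
\]
is a.s.\ positive. The process $U^*$ solves (\ref{gir}) on $[0,\tau]$, and $U^*_\tau\ne0$. The coefficient is bounded and locally Lipschitz away from $0$. We can therefore continue $U^*$ as an $\hF^Y$-adapted solution until it hits $0$, and keep it at $0$ afterwards. The resulting filter is a.s.\ not constant. This proves Theorem \ref{sharp}(i). \qed

\subsection{Unbounded Correlation}

The second example uses the term $-\rho h$ in (\ref{part}). Where $\rho$ is large, this term can separate two nearby particles very quickly, even though $h$ is bounded. The filter detects the separation and feeds it back into the drift. The separating mechanism is a piecewise linear standard map. As in \cite{BXY}, the noise keeps its orbits away from the points where expansion fails.

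\medskip
\noindent{\it The coefficients.} The signal is $X=(r,u^0,u^1)\in\hR^3$, with $X_0=0$, and $W,B,Y$ are scalar. For $n\ge1$ put
\[
R_n=5^n,\quad\delta_n=3/R_n,\quad J_n=n^3,\quad\eta_n=4^{-J_n},\quad t_n=1+\sum_{j\ge n}(J_j+1)\delta_j,
\]
and let $T=t_1$. We call $[t_{n+1},t_n)$ {\it block $n$}, and divide it into consecutive {\it steps} $k=0,\dots,J_n$ of length $\delta_n$. Block $n+1$ precedes block $n$.

Let $\kappa:\hR\to[0,1]$ be even and $1$-Lipschitz, with $\kappa(r)=1$ for $2\le|r|\le4$ and $\kappa(r)=0$ unless $1<|r|<5$. Put
\[
\kappa_n(r)=\kappa(r/R_n),\quad\chi_n(r)=\sgn(r)\big(1-\big||r|/R_n-3\big|\big)^+,\quad\psi(v)={\rm dist}(v,\tfrac12+2\hZ).
\]
The sets $\{\kappa_n>0\}$ are disjoint, and $\kappa_n=1$ wherever $\chi_n\ne0$. Define
\[
G_n(\pi)=\sup\Big\{\Big|\int\chi_n(r)f(u^0,u^1)\,d\pi\Big|:\ f:\hR^2\to[0,1]\text{ is $1$-Lipschitz}\Big\}.
\]
This function is $2$-Lipschitz for $\cW_1$. The dynamics are as follows; all terms not listed are zero.
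\begin{itemize}
\item On $[0,1)$: $dr=\frac12r\,dt+\sqrt{1+r^2}\,dW$. Thus $r_t=\sinh W_1$ for $t\ge1$.
\item On step $0$ of block $n$: $du^0=\sgn(r)\kappa_n(r)\big(\eta_n\wedge G_{n+1}(\pi_t)\big)dt$.
\item On step $k\ge1$ of block $n$: $du^{k}=R_n\kappa_n(r)dB$ and $h=\kappa_n(r)\psi(u^{k-1})$, where the superscripts are read modulo $2$.
\end{itemize}
The function $R_n\kappa_n$ is $1$-Lipschitz and bounded by $|r|$. So (A1) and (A3) hold, and $|h|\le1$. Only (A2) fails.

\medskip
\noindent{\it Reduction to a recursion.} Let $g=(g_n)$ be a sequence of random variables such that $g_n\in[0,\eta_n]$ is $\cF^Y_{t_{n+1}}$-measurable. Replace $\eta_n\wedge G_{n+1}(\pi_t)$ by $g_n$, solve (\ref{part}), and let $\pi^g$ be the resulting filter. After time $1$, each particle moves and changes its weight in at most one block, by explicit formulas. In particular, $\pi^g_{t_n}$ is a pathwise function of $Y^{t_n}$ and $(g_j)_{j\ge n}$.

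During step $0$ of block $n$ no weight changes, and the particles with $\chi_{n+1}(r)\neq0$ do not move. So $G_{n+1}(\pi^g_t)$ is constant on this step. We therefore get a weak solution whenever
\begin{equation}\label{rec}
g_n=\eta_n\wedge G_{n+1}(\pi^g_{t_{n+1}}),\qquad n\ge1 .
\end{equation}

Consider the particles with $\pm r_1\in[2R_n,4R_n]$. For these particles, let $v^\pm_k$ be the value of $u^k$ at the end of step $k$ of block $n$. Let $\Delta_kY$ be the increment of $Y$ over that step. Since $dB=dY-h\,dt$ and $R_n\delta_n=3$,
\begin{equation}\label{map}
v^\pm_{-1}=0,\qquad v^\pm_0=\pm\delta_ng_n,\qquad v^\pm_k=v^\pm_{k-2}+R_n\Delta_kY-3\psi(v^\pm_{k-1}).
\end{equation}
At time $t_n$, all these particles of a given sign have the same value ${\bf u}_n^\pm$ of $(u^0,u^1)$ and the same weight $L_n^\pm$. The law of $r_1$ is symmetric, so
\begin{equation}\label{Gn}
G_n(\pi^g_{t_n})=\frac{q_n}{D_{t_n}}\sup_f\big|L_n^+f({\bf u}_n^+)-L_n^-f({\bf u}_n^-)\big|,
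\end{equation}
where $q_n=\Et[\chi_n(\sinh\Wt_1)^+]\ge e^{-Cn^2}$. If $g_n=0$, the two terms cancel. Hence $g\equiv0$ solves (\ref{rec}), and for this solution $G_n(\pi_{t_n})=0$ for all $n$.

\medskip
\noindent{\it Amplification.} Now take $g=\eta=(\eta_n)$. We claim that, $\hQ^0$-a.s.,
\begin{equation}\label{amp}
G_n(\pi^\eta_{t_n})\ge\eta_{n-1}\qquad\text{for all large }n .
\end{equation}
Put $e_k=v^+_k-v^-_k$. By (\ref{map}),
\[
e_{-1}=0,\qquad e_0=2\delta_n4^{-J_n},\qquad e_k=e_{k-2}-3\big(\psi(v^+_{k-1})-\psi(v^-_{k-1})\big).
\]
By induction, $|e_k|\le4^ke_0\le2\delta_n$ for $k\le J_n$.

For $k\ge1$, conditionally on the observation before step $k$, the variable $v^+_k$ is Gaussian with variance $3R_n\ge1$. The probability that it lies within $2\delta_n$ of $\frac12+\hZ$ is therefore at most $C\delta_n$. Also $|v_0^\pm|<\frac12$. Since $\sum_nJ_n\delta_n<\infty$, the Borel-Cantelli lemma applies. Almost surely, for all large $n$ and all $0\le k<J_n$, no point of $\frac12+\hZ$ lies between $v_k^+$ and $v_k^-$.

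Between consecutive points of $\frac12+\hZ$, the function $\psi$ is affine with slope $\pm1$. For these $n$ we thus have $|e_k|\ge3|e_{k-1}|-|e_{k-2}|$, and by induction $|e_k|\ge2|e_{k-1}|$. Consequently
\[
|{\bf u}_n^+-{\bf u}_n^-|\ge|e_{J_n}|\ge2\delta_n2^{-J_n}=:s_n .
\]
In (\ref{Gn}) take $f({\bf u})=(s_n-|{\bf u}-{\bf u}_n^+|)^+$, which vanishes at ${\bf u}_n^-$. This gives $G_n(\pi^\eta_{t_n})\ge q_ns_nL_n^+/D_{t_n}$.

The positive martingale $D$ has bounded paths. Moreover,
\[
\sum_n\hE^{\hQ^0}[(L_n^+-1)^2]\le\sum_n(e^{t_n-t_{n+1}}-1)<\infty,
\]
so $L_n^+\to1$ a.s. Hence $G_n(\pi^\eta_{t_n})\ge c(\omega)e^{-Cn^2}2^{-n^3}$ for large $n$, with $c(\omega)>0$. This eventually exceeds $\eta_{n-1}=4^{-(n-1)^3}$, which proves (\ref{amp}).

\medskip
\noindent{\it The second solution.} For $j\ge1$, define $g^{(j)}$ by setting $g^{(j)}_n=\eta_n$ for $n\ge j$, and then using (\ref{rec}) for $n=j-1,\dots,1$. Each $g^{(j)}_n$ is $\cF^Y_{t_{n+1}}$-measurable. On the event
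\[
A_j=\{G_{n+1}(\pi^\eta_{t_{n+1}})\ge\eta_n\text{ for all }n\ge j\},
\]
the sequence $g^{(j)}$ satisfies (\ref{rec}) for every $n$, and $g^{(j')}=g^{(j)}$ for all $j'\ge j$. By (\ref{amp}), the events $A_j$ increase to an event of full measure.

So $g_n=\lim_jg_n^{(j)}$ exists a.s.\ and is $\cF^Y_{t_{n+1}}$-measurable, and $g$ solves (\ref{rec}). For this solution, almost surely $G_n(\pi_{t_n})>0$ for all large $n$. Its law therefore differs from that of the first solution. This proves Theorem \ref{sharp}(ii). \qed

\end{document}
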